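\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\hh{\mathfrak{h}}
\def\la{\langle}
\def\ra{\rangle}
\def\bB{\overline{B}}
\def\bR{\overline{R}}
\def\tW{\widetilde{\mathcal W}}
\def\Fun{\mathrm{Fun}}
\def\tr{\mathrm{tr}}
\def\hgt{\mathrm{ht}}
\def\Gr{\mathrm{Gr}}

\begin{document}
\title{Open necklaces and the Hikita--Nakajima conjecture for the cohomology of resolved affine Grassmannian slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Nakajima quiver variety of Dynkin type with minuscule framing is symplectic dual to a resolved slice in the affine Grassmannian. The conjecture of Hikita and Nakajima makes two predictions for this pair. The one that computes the cohomology of the quiver variety is known. We prove the other, which was open in types $D$ and $E$. The coordinate ring of the torus-fixed scheme of the affine quiver variety is the cohomology ring of the resolved slice, and the Cartan subquotient of its quantization is the equivariant cohomology ring. The proof uses an algebra of open necklaces, a coproduct defined by colorings, and a PBW theorem, which have counterparts in Schedler's quantization of the necklace Lie algebra.
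\end{abstract}

\section{Introduction}
\subsection{Background/Overview}
In \cite{H} Hikita conjectures that, if $\widetilde X\to X$ and $\widetilde X^!\to X^!$ are symplectic dual resolutions, then $H^*(\widetilde X^!)$ is the coordinate ring of the scheme of torus-fixed points of $X$. Nakajima's refinement \cite[\S8]{KTWWY} says that the equivariant cohomology of $\widetilde X^!$ is the Cartan subquotient of the quantization of $X$. A dual pair can be ordered in two ways, and the two orders give statements about different rings.

The basic example is formed by the Nakajima variety and the Coulomb branch of a quiver. The order in which one takes the \emph{cohomology of the Nakajima variety} is well understood. It is treated in \cite{KTWWY} for Dynkin quivers, in \cite{KS} for the Jordan quiver, and, in its unquantized form, in \cite{O} for all quivers. See \cite{DK, DKK, VV} for variants.

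In the opposite order one needs the \emph{fixed scheme of the Nakajima variety}. In type $A$ the two members of the pair are spaces of the same kind, and the statement is known \cite{H, KTWWY, HKM}. It extends the description of the cohomology of Springer fibers by De Concini--Procesi and Tanisaki \cite{DP, Ta}. In types $D$ and $E$ there is no such symmetry, and to our knowledge the statement has remained open (cf.\ the list of known cases in \cite[\S1.3]{HKM}). It is not a formal consequence of duality: \cite{HKM} gives dual pairs for which the conjecture fails, and shows that the Cartan subquotient can have torsion.

In this paper we prove the conjecture in the opposite order, for every Dynkin quiver, every framing by minuscule weights, and every dominant weight. If $\overline R$ is the ring of functions on the fixed scheme of the affine quiver variety, $\mathcal C$ is the Cartan subquotient of its quantization, and $\tW$ is the resolved slice, we show (Theorem \ref{main}) that
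$$\bR\cong H^*(\tW),\qquad \mathcal C\cong H^*_{T\times\C^\times}(\tW).$$
This presents the cohomology of the convolution fibers of the affine Grassmannian by trace identities. It also classifies the simple highest weight modules of the quantized quiver variety at every value of the parameter.

The approach has parallels with that of Schedler \cite{S}. He works with an algebra of necklaces that does not depend on a dimension vector and maps by traces to all dimension vectors. He quantizes it by giving the arrows heights, splits it by a coproduct that sums over colorings, and proves a PBW theorem. We take similar steps for necklaces that are open at a framing line, with one color for each line. The main new step is Lemma \ref{fact}, which writes each Schubert class of a minuscule flag variety as an open necklace passing through a prescribed vertex. It allows us to prove the PBW property by the Cayley--Hamilton theorem, in a recursion modeled on those of Tanisaki \cite{Ta} and Garsia--Procesi \cite{GP}. The idea of comparing the two sides inside a ring of functions on fixed points is taken from \cite{KS, HKM}.

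Section \ref{nb} defines and computes the open necklace algebra of one framing line. Section \ref{qa} defines the quantization and its coproduct. Section \ref{pbws} proves the PBW property, and Section \ref{hn} deduces the conjecture.

\section{The open necklace algebra $B$ associated to a minuscule vertex}\label{nb}
\subsection{Definition of the algebra $B$}
Let $Q$ be a quiver of type $A$, $D$ or $E$ with vertex set $I$. Let $\hh$, $W$, $\alpha_i$ and $h$ be the Cartan subalgebra, Weyl group, simple roots and Coxeter number. Identify $\hh$ with $\hh^*$ so that $(\alpha_i,\alpha_i)=2$. Let $P=\C[\hh]$, with variable $\lambda$ and coordinates $\lambda_i=(\lambda,\alpha_i)$, and let $K$ be its field of fractions. A bar over a $P$-module denotes its specialization at $\lambda=0$. For a finite set $S$, let $\Fun(S,P)$ be the ring of functions $S\to P$.

Let $F$ be the path algebra of the double of $Q$, with idempotents $e_i$. Paths are composed like linear maps, and $a^*$ is the reverse of a path $a$. Put $\varepsilon(b)=1$ and $\varepsilon(b^*)=-1$ for arrows $b\in Q$, and set
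$$r=\sum_b\varepsilon(b)\,bb^*,\qquad \Pi=F/(r),$$
summing over the arrows of the double. The preprojective algebra $\Pi$ is finite-dimensional. We also write $\lambda$ for $\sum\lambda_ie_i\in P\otimes F$.

Fix a vertex $\kappa$ whose fundamental weight $\omega$ is minuscule. Let $B$ be the commutative $P$-algebra generated by symbols $\la a\ra=\la e_\kappa ae_\kappa\ra$, which are $P$-linear in $a\in P\otimes F$, with relations
\begin{equation}\label{cut}
\la a(r-\lambda)a'\ra+\la a\ra\la a'\ra=0 .
\end{equation}
We call these symbols \emph{open necklaces}. (Noncommutative algebras of such paths appear in \cite{LPl}.) Give $\lambda_i$ degree $1$, and give $\la a\ra$ degree $1+\ell/2$ if $a$ has length $\ell$.

A \emph{framed representation} is an $F$-module $V=\bigoplus V_i$ with $p\in V_\kappa$ and $q\in V_\kappa^*$ such that $r+pq=\lambda$. Whatever its dimension vector, it defines a character $\la a\ra\mapsto qap$ of $B$.

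For $\nu\in W\omega$ write $\omega-\nu=\sum u_i(\nu)\alpha_i$ and $|\nu|=\sum u_i(\nu)$, and let $N=\max|\nu|$. We will use two known descriptions of this orbit.

\smallskip\noindent\emph{Schubert classes} \cite{AF}. The equivariant cohomology of the flag variety of $\omega$, with $H^{2d}$ placed in degree $d$, is
$$H_\omega=\{f\in\Fun(W\omega,P): f(\nu)-f(s_\alpha\nu)\in\alpha P\text{ for all }\nu\text{ and all roots }\alpha\}.$$
It has two $P$-bases $\sigma_\nu$ and $\tau_\nu$, of degrees $|\nu|$ and $N-|\nu|$. They are dual for the integral $\int:H_\omega\to P$, which has the form $\int f=\sum_\xi f(\xi)/\mathrm{eu}(\xi)$ with $\mathrm{eu}(\xi)$ of degree $N$. We have $\sigma_\nu(\xi)=0$ unless $u(\xi)\ge u(\nu)$, and $\tau_\nu(\xi)=0$ unless $u(\xi)\le u(\nu)$. Neither class vanishes at $\xi=\nu$.

\smallskip\noindent\emph{The module $\Pi e_\kappa$} (see \cite{DEKM} for the dual module, and \cite{St} for the indexing by roots). This module has a basis of paths $b_\beta$, indexed by the positive roots $\beta$ with $(\omega,\beta)=1$, and $b_\beta$ has length $\hgt\,\beta-1$. The basis paths ending at a given vertex $i$ can be listed as $b_1,b_2,\dots$, where each is, up to sign, a closed path of positive length times its predecessor. Let $w_\nu$ be the shortest element with $w_\nu\omega=\nu$, and let $J_\nu=\{\beta>0:w_\nu\beta<0\}$. The $b_\beta$ with $\beta\notin J_\nu$ span a submodule, and the quotient $\overline V^\nu$ has dimension vector $u(\nu)$. Thus $\overline V^\nu_i$ has basis $b_1,\dots,b_{u_i(\nu)}$.

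\smallskip
For $a\in e_iFe_\kappa$, let $c_s(a)$ be the coefficient of $b_s$ in the image of $a$ in $\Pi$. The rest of this section proves the following two statements.

\begin{prop}\label{bh}
There are framed representations $V^\nu$ over $P$, of dimension $u(\nu)$, whose characters define an isomorphism of graded $P$-algebras $B\to H_\omega$.
\end{prop}

\begin{lemma}\label{fact}
Let $i\in I$ and $1\le s\le u_i(\nu)$. There is $f\in\bB\otimes e_\kappa Fe_i$ such that
$$\la fa\ra\equiv c_s(a)\,\sigma_\nu\pmod{\bB_{>|\nu|}}\qquad\text{for all }a\in e_iFe_\kappa .$$
Here $\la\ \ra$ is extended $\bB$-linearly.
\end{lemma}

\subsection{The Hilbert series of $\bB$}\label{hs}
We first count generators and relations. Let
$$Z=(F\otimes_{\C^I}F)/\mathrm{span}\{ara'\otimes a''-a\otimes a'ra''\},\qquad \partial:Z\to F,\quad \partial(a\otimes a')=ara' ,$$
and put $\mathfrak a=\mathrm{im}\,\partial=(r)$ and $L=\ker\partial$. The relations of $\bB$ are $\mathrm{rel}(a\otimes a')=\la ara'\ra+\la a\ra\la a'\ra$, and
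$$\mathrm{rel}(ara'\otimes a''-a\otimes a'ra'')=\mathrm{rel}(a\otimes a')\la a''\ra-\la a\ra\,\mathrm{rel}(a'\otimes a'').$$
By the graded Nakayama lemma, relations indexed by a basis of $e_\kappa Ze_\kappa$ therefore suffice. Their linear parts are given by $\partial$. Eliminating the generators in the image of $\partial$, we obtain a presentation of $\bB$ with generators indexed by a basis of $e_\kappa\Pi e_\kappa$ and relations indexed by a basis of $e_\kappa Le_\kappa$.

In $Z$ we have $\partial(z)z'=z\partial(z')$. Hence $\mathfrak aL=0$ and $\mathfrak aZ=Z\mathfrak a$, so that $Z/\mathfrak aZ=\Pi\otimes_{\C^I}\Pi$. Since $F$ is hereditary, $\mathfrak a$ is a projective left module, and we get an exact sequence
$$0\to L\to\Pi\otimes_{\C^I}\Pi\to\mathfrak a/\mathfrak a^2\to0 .$$
Consider matrix Hilbert series with respect to length, where the tensor sign has length $2$. Let $J$ be the adjacency matrix and $\theta$ the permutation matrix of $-w_0$. By \cite{MOV},
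$$\Pi(t)=(1+t^h\theta)(1-tJ+t^2)^{-1}.$$
Projectivity of $\mathfrak a$ gives $(\mathfrak a/\mathfrak a^2)(t)=\Pi(t)-\Pi(t)(1-tJ)\Pi(t)$. Therefore
$$L(t)=t^h\theta\,\Pi(t)=t^{2h-2}\,\Pi(t^{-1}).$$
So for each generator of $\bB$, of degree $d$ say, there is one relation, of degree $h+1-d$.

Next we show that $\bB$ is finite-dimensional. Let $\varphi:\bB\to\C$ be a character, and put
$$V=Fe_\kappa/\mathrm{span}\{ara'+\varphi\la a'\ra\,ae_\kappa: a\in F,\ a'\in Fe_\kappa\},\qquad p=e_\kappa,\qquad q(a)=\varphi\la a\ra .$$
This is a framed representation with $\lambda=0$ and character $\varphi$. It is generated by $p$, and it is finite-dimensional because $\Pi$ is. Let $\gamma=\sum(\dim V_i)\alpha_i$. The isomorphism classes of such representations with this dimension vector form a smooth quiver variety of dimension $(\omega,\omega)-(\omega-\gamma,\omega-\gamma)$ \cite{N}. A minuscule weight has minimal norm in its coset modulo the root lattice, so this variety is finite. Scaling the arrows, $p$ and $q$ by $\C^\times$ thus fixes the class of $V$. Hence $\varphi$ vanishes in positive degrees, and $\bB$ has only one maximal ideal.

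It follows that $\bB$ is a complete intersection, with Hilbert series $\prod_d(1-t^{h+1-d})/(1-t^d)$. The degrees $d$, read off from $\Pi(t)$, are as follows.
\begin{center}
\begin{tabular}{l|l|l}
$(Q,\omega)$ & $d$ & $h+1-d$\\ \hline
$A_{h-1}$, vertex $\kappa$ & $1,2,\dots,\min(\kappa,h-\kappa)$ & $h,h-1,\dots$\\
$D_m$, vector & $1,\ m-1$ & $2m-2,\ m$\\
$D_m$, half-spin & $1,3,\dots,2\lfloor m/2\rfloor-1$ & $2m-2,2m-4,\dots$\\
$E_6$ & $1,4$ & $12,9$\\
$E_7$ & $1,5,9$ & $18,14,10$
\end{tabular}
\end{center}
In each row, the last column lists the degrees of $W$ and the middle column lists the degrees of the stabilizer of $\omega$ acting on $\hh$, after common entries have been cancelled. The product is therefore the Poincar\'e polynomial of the flag variety:
\begin{equation}\label{hilb}
\bB(t)=\sum_{\nu\in W\omega}t^{|\nu|}.
\end{equation}

\subsection{Representations of $B$}\label{reps}
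We now prove Proposition \ref{bh}. Regard $\overline V^\nu$ as a framed representation with $p=e_\kappa$ and $q=0$. It has trivial stabilizer, so the moment map $r+pq$ is a submersion at this point. The point is fixed by the scaling action, twisted by the length grading of $\overline V^\nu$. By the equivariant implicit function theorem, it extends to a solution of $r+pq=\lambda$ whose entries are homogeneous power series in $\lambda$, that is, polynomials. This is $V^\nu$. The vectors $b_sp$ with $s\le u_i(\nu)$ form a basis of $V^\nu_i\otimes K$, since they form a basis at $\lambda=0$.

Taking the trace of $r+pq=\lambda$ shows that $\la e_\kappa\ra$ has the value $(\lambda,\omega-\nu)$ on $V^\nu$. These values are distinct, so the map $B\to\Fun(W\omega,P)$ has rank $|W\omega|$. By \eqref{hilb}, $B$ is generated as a $P$-module by $|W\omega|$ elements. Hence $B$ is free and the map is injective.

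For fixed $\lambda\in\hh$ and a fixed dimension vector, the affine quotient of the variety of framed representations is irreducible or empty \cite[Corollary 1.4]{CB2}. Since $B$ is finite over $P$, we conclude:
\begin{equation}\label{uniq}
\text{framed representations with the same $\lambda$ and dimension vector have the same character.}
\end{equation}
Let $\alpha$ be a positive root with $(\nu,\alpha)=1$, and suppose $(\lambda,\alpha)=0$. There is an $F$-module $S$ of dimension $\alpha$ on which $r=\lambda$ \cite{CB1}. Then $V^\nu\oplus S$ has the character of $V^\nu$ and the dimension of $V^{\nu-\alpha}$. By \eqref{uniq}, the characters of $V^\nu$ and $V^{s_\alpha\nu}$ agree on $\alpha^\perp$. So $B\subset H_\omega$, and equality follows from \eqref{hilb}. This proves Proposition \ref{bh}.

We record two more facts. First, over $K$ or any extension of $K$, a framed representation is generated by $p$ and has no nonzero submodule killed by $q$. Otherwise there would be a nonzero module with $r=\lambda$, and its trace would give a linear relation among the $\lambda_i$.

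Second, the transpose of a framed representation, in which $b$ acts by $(b^*)^t$ and $p,q$ are exchanged, is again a framed representation. So $qap=qa^*p$ on $V^\nu$, by \eqref{uniq}. Together these facts show that
\begin{equation}\label{form}
(ap,a'p)_\nu=q\,a^*a'\,p\qquad(a,a'\in e_iFe_\kappa)
\end{equation}
is a well-defined, symmetric, nondegenerate form on $V_i^\nu\otimes K$.

\subsection{Proof of Lemma \ref{fact}}
Let $\ell_s$ be the length of $b_s$. Consider the matrix $\Gamma_i$ over $P$, indexed by the pairs $(\nu,s)$ with $1\le s\le u_i(\nu)$, with entries
$$\int\tau_\nu\,\tau_{\nu'}\,\la b_s^*b_{s'}\ra .$$
We claim that $\Gamma_i$ is invertible over $P$.

It is the Gram matrix of the vectors $(\tau_\nu(\xi)\,b_sp)_\xi\in\bigoplus_\xi V_i^\xi\otimes K$ for the sum of the forms \eqref{form} divided by $\mathrm{eu}(\xi)$. These vectors form a basis, by the triangularity of the $\tau_\nu$. So $\det\Gamma_i\ne0$. It is homogeneous of degree $\sum_{(\nu,s)}(N-2|\nu|+\ell_s+1)$, and hence
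\begin{equation}\label{degsum}
\sum_{i\in I}\deg\det\Gamma_i=\sum_\nu|\nu|(N-2|\nu|)+\sum_\nu\sum_{\beta\in J_\nu}\hgt\,\beta .
\end{equation}
Let $\rho$ be the half-sum of the positive roots. Then
$$\sum_{\beta\in J_\nu}\hgt\,\beta=(\rho,\rho-w_\nu^{-1}\rho)=(\rho,\rho-w_\nu\rho)=\sum_{\alpha>0,\ (\nu,\alpha)=-1}\bigl(|\nu|-|\nu+\alpha|\bigr).$$
There are $|\nu|$ positive roots with $(\nu,\alpha)=-1$, and $N-|\nu|$ with $(\nu,\alpha)=1$. Summing over $\nu$ therefore gives $\sum_\nu|\nu|(2|\nu|-N)$, and \eqref{degsum} is zero. So each $\det\Gamma_i$ is a nonzero constant, as claimed.

Now fix $(\nu,s)$. A row of $\Gamma_i^{-1}$ gives a homogeneous $P$-linear combination $f$ of the elements $\tau_{\nu'}\otimes b_{s'}^*$ such that
$$\int\tau_{\xi}\la fb_t\ra=\delta_{\nu\xi}\,\delta_{st}\qquad\text{whenever }t\le u_i(\xi).$$
We show by induction on $t$ that $\la fb_t\ra=\delta_{st}\sigma_\nu$ for $t\le s$. By the displayed formula, the difference $g=\la fb_t\ra-\delta_{st}\sigma_\nu$ is a combination of the $\sigma_\xi$ with $u_i(\xi)<t$. For such $\xi$, the space $V_i^\xi\otimes K$ is spanned by the $b_{t'}p$ with $t'<t$. So $\la fb_t\ra$ vanishes at $\xi$ by the induction hypothesis. The class $\sigma_\nu$ also vanishes at $\xi$, because $u_i(\xi)<u_i(\nu)$. Thus $g$ vanishes at all these $\xi$, and $g=0$ by triangularity.

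For $t>s$, the element $\la fb_t\ra$ has degree $|\nu|+(\ell_t-\ell_s)/2>|\nu|$. So, after setting $\lambda=0$, the congruence in the lemma holds for all $a=b_t$. It remains to treat $a=a'ra''$. Here $\la fa\ra=-\la fa'\ra\la a''\ra$ by \eqref{cut}. By induction on length the first factor lies in $\bB_{\ge|\nu|}$, and the second has positive degree. Hence $\la fa\ra\in\bB_{>|\nu|}$, and the lemma is proved.

\section{The fixed-point algebra $R$ and its quantization $\mathcal C$}\label{qa}
\subsection{Definition of the algebra $R$}
Fix minuscule vertices $\kappa_1,\dots,\kappa_n$, possibly repeated, with weights $\omega_1,\dots,\omega_n$. Fix $v\in\N^I$ and put
$$\mu=\sum_k\omega_k-\sum_iv_i\alpha_i,\qquad \Sigma=\Sigma(\mu,n)=\Bigl\{(\nu_1,\dots,\nu_n):\nu_k\in W\omega_k,\ \sum_k\nu_k=\mu\Bigr\}.$$
Let $\mathrm{Rep}(v)$ be the space of $F$-module structures on $V=\bigoplus\C^{v_i}$ together with $p_k\in V_{\kappa_k}$ and $q_k\in V_{\kappa_k}^*$. Define
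$$\mathcal O=\Bigl(P\otimes\C[\mathrm{Rep}(v)]\Big/\bigl(r+\textstyle\sum_kp_kq_k-\lambda\bigr)\Bigr)^{GL(v)} .$$
For dominant $\mu$, the ring $\overline{\mathcal O}$ is reduced and is the coordinate ring of the affine Nakajima variety \cite{N, CB1}.

Regard $p_k,q_k$ as arrows joining $\kappa_k$ to one extra vertex of dimension $1$. We use the fundamental theorems of invariant theory for this larger quiver \cite{Pr, LP, Z}. The invariants are generated by traces of closed paths, and the matrix-valued covariants are generated over them by paths. For $0\le v'\le v$, restriction from dimension $v$ to dimension $v'$ is surjective on invariants. Its kernel is generated by the functions
\begin{equation}\label{ti}
\chi_m(x)=\tr\,\textstyle\bigwedge^mx,\qquad v'_i<m\le v_i,
\end{equation}
where $i\in I$ and $x$ is a linear combination of closed paths of positive length at $i$.

Choose integers $\gamma_1<\dots<\gamma_n$. They define a cocharacter of the framing torus, for which $q_lap_k$ has \emph{weight} $\gamma_l-\gamma_k$. The fixed scheme of this cocharacter, or equivalently of the whole torus, has coordinate ring
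$$R=R(v,n)=\mathcal O/(q_lap_k: a\in F,\ k\ne l).$$
In $R$ the elements $q_kap_k$ satisfy \eqref{cut}. So for each $k$ there is a homomorphism $B^{(k)}\to R$, where $B^{(k)}$ is the open necklace algebra of $\kappa_k$.

\begin{lemma}\label{red}
(a) The quotient of $\bR(v,n)$ by all the $q_nap_n$ is $\bR(v,n-1)$.

(b) For $0\le v'\le v$, the quotient of $\bR(v,n)$ by the functions \eqref{ti} is $\bR(v',n)$.

(c) If $(\mu,\alpha_i)<0$, then $v_i>0$, and lowering $v_i$ by one changes neither $\overline{\mathcal O}$ nor $\bR$.
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the fundamental theorems. For (c), let $U$ be the sum of the spaces adjacent to $i$, including framing lines. The hypothesis says that $\dim U<2v_i$. The equation at $i$ has the form $xy=0$, with $x:U\to V_i$ and $y:V_i\to U$. It defines a reduced scheme \cite{DS}. So its quotient by $GL(V_i)$ is the reduced variety of products $yx$, that is, of square-zero endomorphisms of $U$ of rank at most $v_i$. Every square-zero endomorphism of $U$ has rank less than $v_i$, so we get the same variety with $v_i-1$ in place of $v_i$. The equations at the other vertices involve $x,y$ only through $yx$.
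\end{proof}

\subsection{Definition of the quantization}
From now on ``arrow'' includes $p_k$ and $q_k=p_k^*$, with $\varepsilon(p_k)=1$ and $\varepsilon(q_k)=-1$. Let $D$ be the $P[\hbar]$-algebra generated by the matrix entries of the arrows, with
$$[b^*_{ts},b_{st}]=\varepsilon(b)\hbar$$
and all other commutators zero. The entries have degree $\frac12$, and $\hbar$ has degree $1$. As in \cite[\S3.4]{S}, a necklace whose arrows are given distinct heights defines an element of $D^{GL(v)}$: one takes the trace and multiplies the entries in order of height. In our formulas the heights always increase from left to right.

Put $M_i=\sum\varepsilon(b)bb^*$, summing over the arrows that end at $i$. Its entries generate the action of $\mathfrak{gl}(v_i)$. In particular, for a covariant matrix $f$ at $i$,
\begin{equation}\label{cov}
[(M_i)_{st},f_{ts}]=\hbar(f_{ss}-f_{tt}).
\end{equation}
Let $\mathcal I$ be the left ideal generated by the entries of all the matrices $M_i-\lambda_i+\hbar v_i$. The quantized quiver variety and its \emph{Cartan subquotient} are
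$$A=(D/\mathcal I)^{GL(v)},\qquad \mathcal C=A^0\Big/\sum_{m>0}A^{-m}A^m,$$
where superscripts denote weights. Since $GL(v)$ is reductive, $A/\hbar A=\mathcal O$ and $\mathcal C/\hbar\mathcal C=R$.

\begin{lemma}\label{one}
If $n=1$ and $v=u(\nu)$ with $\nu\in W\omega$, then $A=P[\hbar]$ and $qp=(\lambda,\omega-\nu)$.
\end{lemma}
\begin{proof}
The only dominant weight $\le\omega$ is $\omega$. So Lemma \ref{red}(c) reduces $v$ to $0$ and gives $\overline{\mathcal O}=\C$. By Nakayama's lemma, $A$ is a quotient of $P[\hbar]$.

Now tensor with $K$. By Section \ref{reps}, every solution of the moment map equations is generated by $p$, so the moment map is a submersion along the solutions. Its Koszul complex is therefore exact in positive degrees. This complex is the reduction modulo $\hbar$ of the Chevalley complex $D\otimes\bigwedge^\bullet\mathfrak{gl}(v)$, whose zeroth homology is $D/\mathcal I$. Hence $A\otimes_PK$ has no $\hbar$-torsion. It is a quotient of $K[\hbar]$, and it is nonzero modulo $\hbar$ because $V^\nu$ exists. So it equals $K[\hbar]$, and $A=P[\hbar]$.

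Finally, computing $\sum_i\tr\,M_i$ in two ways gives
$$qp-\hbar v_\kappa-\hbar\sum_{(i\to j)\in Q}v_iv_j=\sum_i(\lambda_i-\hbar v_i)v_i .$$
The terms in $\hbar$ cancel because $(\nu,\nu)=(\omega,\omega)$.
\end{proof}

\subsection{The coproduct}
Choose a decomposition $v=v^1+\dots+v^n$, and color the basis vectors of $V$ accordingly. The $k$-th framing line gets color $k$. Give a matrix entry with row of color $l$ and column of color $k$ the weight $\gamma_l-\gamma_k$. On $D^{GL(v)}$ this agrees with the earlier weight, because the two gradings differ by a cocharacter of $GL(v)$.

The entries of weight zero generate the tensor product $D^{(1)}\otimes\dots\otimes D^{(n)}$ over $P[\hbar]$, where $D^{(k)}$ belongs to the dimension vector $v^k$ and the $k$-th framing line. Moving entries of positive weight to the right shows that this subalgebra is a complement in $D^0$ to the ideal $\sum_{m>0}D^{-m}D^m$. Let
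$$\Delta:D^0\to D^{(1)}\otimes\dots\otimes D^{(n)}$$
be the resulting homomorphism.

On a necklace with heights, $\Delta$ is a sum over colorings. The color can change only at a pair of arrows $b,b^*$, in the direction allowed by their heights, and each such pair is cut out and contributes $\pm\hbar$. Up to conventions and the normalization of $\hbar$, this is the rule of \cite[\S3.2]{S}. Modulo $\hbar$, the map $\Delta$ is restriction to direct sums.

We need two values of $\Delta$. Put $v^{<k}=\sum_{l<k}v^l$, and define $v^{>k}$ similarly. Let $m_i^{<k}$ be the number of basis vectors of color less than $k$ in the spaces adjacent to $i$, including framing lines. For indices $s,t$ of color $k$,
\begin{equation}\label{vals}
\Delta((M_i)_{st})=(M_i^{(k)})_{st}-\hbar\,m_i^{<k}\delta_{st},\qquad \Delta(q_kp_k)=(qp)^{(k)}+\hbar\,v^{<k}_{\kappa_k}.
\end{equation}
Indeed, $\Delta(b_{sx}b^*_{xt})$ is $0$ if $x$ has color greater than $k$, and is $[b_{sx},b^*_{xt}]=-\varepsilon(b)\hbar\delta_{st}$ if $x$ has color less than $k$.

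\subsection{Well-definition of the coproduct}
We check that $\Delta$ is compatible with $\mathcal I$. An invariant element of $\mathcal I$ of weight zero is a sum, over vertices $i$, of expressions
$$\sum_{s,t}f_{ts}\,(M_i-\lambda_i+\hbar v_i)_{st}$$
with $f$ a covariant matrix. If $s$ has greater color than $t$, then $(M_i)_{st}$ has positive weight and $\Delta$ kills the term. If $s$ has smaller color than $t$, then $f_{ts}$ has positive weight, and by \eqref{cov} the term maps to $\hbar\Delta(f_{tt}-f_{ss})$. Combining this with \eqref{vals}, we find that the whole expression maps to
$$\sum_k\ \sum_{s,t\text{ of color }k}\Delta(f_{ts})\bigl(M_i^{(k)}-\hbar m_i^{<k}-\lambda_i+\hbar v_i+\hbar v_i^{<k}-\hbar v_i^{>k}\bigr)_{st}.$$
Put $\mu_k=\sum_{l\le k}(\omega_l-\sum_iv_i^l\alpha_i)$. Then $m_i^{<k}-2v_i^{<k}=(\mu_{k-1},\alpha_i)$, so the matrix in parentheses is
$$M_i^{(k)}-(\lambda+\hbar\mu_{k-1},\alpha_i)+\hbar v_i^k .$$
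Hence $\Delta$ descends to a homomorphism $\mathcal C\to A^{(1)}\otimes\dots\otimes A^{(n)}$, where $A^{(k)}$ is the algebra of the $k$-th framing line, with dimension vector $v^k$ and parameter $\lambda+\hbar\mu_{k-1}$.

\subsection{Representations of $\mathcal C$}\label{hw}
Given $(\nu_1,\dots,\nu_n)\in\Sigma$, take $v^k=u(\nu_k)$, so that $\mu_k=\nu_1+\dots+\nu_k$. By Lemma \ref{one}, the target of $\Delta$ is then $P[\hbar]$. Together these maps give a homomorphism of graded algebras
$$\Psi:\mathcal C\to\Fun(\Sigma,P[\hbar]).$$
Define $z_k\in\Fun(\Sigma,P[\hbar])$ by
$$z_k=(\lambda+\hbar\mu_{k-1},\nu_k).$$
We have $v^{<k}_{\kappa_k}=(\omega_k,\sum_{l<k}\omega_l-\mu_{k-1})$. So Lemma \ref{one} and \eqref{vals} give
\begin{equation}\label{zk}
\Psi(q_kp_k)=\bigl(\lambda+\hbar\textstyle\sum_{l<k}\omega_l,\ \omega_k\bigr)-z_k .
\end{equation}
In particular, every $z_k$ lies in the image of $\Psi$.

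Modulo $\hbar$, the map $\Psi$ evaluates $R$ on the representations $V^{\nu_1}\oplus\dots\oplus V^{\nu_n}$. By Proposition \ref{bh}, it sends $B^{(k)}$ onto the ring of functions $(\nu_1,\dots,\nu_n)\mapsto f(\nu_k)$ with $f\in H_{\omega_k}$. Let $E\subset\Fun(\Sigma,P)$ be the subalgebra generated by these functions for all $k$.

\section{Proof of the PBW property for $\mathcal C$}\label{pbws}
Call $\mu$ \emph{almost dominant} if $(\mu,\alpha)\ge-1$ for all positive roots $\alpha$.

\begin{thm}\label{pbw}
Let $\mu$ be almost dominant. Then $\mathcal C$ is a free $P[\hbar]$-module of rank $|\Sigma|$, the map $\Psi$ is injective, and its reduction modulo $\hbar$ is an isomorphism $R\to E$.
\end{thm}

The representations of Section \ref{hw} bound the size of $\mathcal C$ from below. We obtain the matching upper bound by removing one framing line at a time.

\begin{lemma}\label{rec}
For $n\ge1$ and any $v\in\N^I$,
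$$\dim\bR(v,n)\le\sum_{\nu\in W\omega_n,\ u(\nu)\le v}\dim\bR(v-u(\nu),n-1).$$
\end{lemma}
\begin{proof}
Write $B=B^{(n)}$, and filter $\bR(v,n)$ by the ideals $\mathcal F^d$ generated by $\bB_{\ge d}$. The filtration is finite. By Lemma \ref{red}(a), each $\mathcal F^d/\mathcal F^{d+1}$ is a module over $\bR(v,n-1)$. By Proposition \ref{bh}, it is generated by the classes $[\sigma_\nu]$ with $|\nu|=d$.

Fix $\nu$ and $i$. Let $x$ be a combination of closed paths of positive length at $i$ that do not use $p_n$ or $q_n$. Put $\chi_0=1$, and $\chi_m=0$ for $m<0$. We claim that
\begin{equation}\label{kill}
\chi_{v_i-j}(x)\,[\sigma_\nu]=0\qquad\text{for }0\le j<u_i(\nu).
\end{equation}
This implies the lemma. If $u_i(\nu)>v_i$ for some $i$, then $j=v_i$ gives $[\sigma_\nu]=0$. Otherwise Lemma \ref{red}(b) shows that $[\sigma_\nu]$ generates a quotient of $\bR(v-u(\nu),n-1)$.

To prove \eqref{kill}, let $1\le s\le u_i(\nu)$ and take $f$ from Lemma \ref{fact}. Multiply the Cayley--Hamilton identity
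$$\sum_{j\ge0}(-1)^j\chi_{v_i-j}(x)\,x^j=0$$
by $q_nf$ on the left and by $b_1p_n$ on the right. Let $x_0\in F$ be obtained from $x$ by dropping the paths that use a framing arrow. Each dropped path produces a factor $q_lap_n$ with $l<n$, which is zero in $\bR(v,n)$. So $q_nfx^jb_1p_n=\la fx_0^jb_1\ra$, and Lemma \ref{fact} gives
\begin{equation}\label{tri}
\sum_{j\ge0}(-1)^jc_s(x_0^jb_1)\,\chi_{v_i-j}(x)\,[\sigma_\nu]=0\qquad(1\le s\le u_i(\nu)).
\end{equation}
Since $x_0$ increases length, $c_s(x_0^jb_1)=0$ for $j\ge s$, and
$$c_s(x_0^{s-1}b_1)=\prod_{t<s}c_{t+1}(x_0b_t).$$
Each factor is a nonzero linear function of $x$, because $b_{t+1}$ is a closed path times $\pm b_t$. For generic $x$ in any sufficiently large finite-dimensional space of paths, the system \eqref{tri} is therefore triangular with nonzero diagonal, and \eqref{kill} holds. Since \eqref{kill} is polynomial in $x$, it holds for all $x$.
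\end{proof}

\begin{proof}[Proof of Theorem \ref{pbw}]
We show by induction on $n$ that
\begin{equation}\label{bound}
\dim\bR(v,n)\le|\Sigma(\mu,n)|\qquad\text{for almost dominant }\mu.
\end{equation}
If $(\mu,\alpha_i)=-1$, Lemma \ref{red}(c) lets us replace $\mu$ by $\mu+\alpha_i=s_i\mu$. This weight is again almost dominant, and $|\Sigma|$ does not change. So we may assume that $\mu$ is dominant. For $n=0$ this forces $v=0$, and both sides are $1$. For $n\ge1$, each $\mu-\nu$ with $\nu\in W\omega_n$ is almost dominant, because $\omega_n$ is minuscule. Lemma \ref{rec} then gives
$$\dim\bR(v,n)\le\sum_\nu|\Sigma(\mu-\nu,n-1)|=|\Sigma(\mu,n)|.$$

By \eqref{bound} and the graded Nakayama lemma, $\mathcal C$ is generated over $P[\hbar]$ by $|\Sigma|$ elements, and so is $R$ over $P$. The functions $z_k$ separate the points of $\Sigma$, even modulo $\hbar$. So $\Psi$ and its reduction both have rank $|\Sigma|$. It follows that both modules are free and both maps are injective.

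Finally, the quotient of $\bR$ by all the open necklaces is $\bR(v,0)=\C$, by Lemma \ref{red}(a) and (c). So the $B^{(k)}$ generate $R$, and the image of $R$ is $E$.
\end{proof}

\section{Proof of the Hikita--Nakajima conjecture for $\tW$}\label{hn}
Let $G$ be the adjoint group of type $Q$, with maximal torus $T$. Its coweights are our weights. Let $\Gr=G((t))/G[[t]]$. Let $Y$ be the variety of sequences $(L_0,\dots,L_n)$ in $\Gr$ such that $L_0$ is the base point and $L_{k-1},L_k$ are in relative position $\omega_k$. It is an iterated bundle of minuscule flag varieties. Let $\pi:Y\to\Gr$ send a sequence to $L_n$. Let $G_1\subset G[t^{-1}]$ be the kernel of evaluation at $t=\infty$, and for dominant $\mu$ put
$$\tW=\pi^{-1}(G_1t^\mu).$$
This is a symplectic resolution of the slice $\pi(Y)\cap G_1t^\mu$ \cite{KWWY}. The slice is isomorphic to the Coulomb branch of our framed quiver \cite{BFN}. The group $\C^\times$ acts by loop rotation, and we write $H^*_{T\times\C^\times}(\mathrm{pt})=P[\hbar]$, where $\hbar$ is the weight of $t$. Cohomology has complex coefficients, and $H^{2d}$ is placed in degree $d$.

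\begin{thm}\label{main}
Let $Q$ be of type $A$, $D$ or $E$, let $\omega_1,\dots,\omega_n$ be minuscule, and let $\mu\le\sum\omega_k$ be dominant. There is an isomorphism of graded $P[\hbar]$-algebras
$$\mathcal C\cong H^*_{T\times\C^\times}(\tW),$$
which takes $\Psi$ to restriction to the fixed points. It specializes to isomorphisms $R\cong H_T^*(\tW)$ and $\bR\cong H^*(\tW)$.
\end{thm}

\begin{cor}\label{simples}
Let $A_\lambda$ be the specialization of $A$ at any $\lambda\in\hh$ and $\hbar=1$. The simple $A_\lambda$-modules that have a nonzero vector killed by all elements of positive weight are in bijection with the connected components of the zero locus of the vector field $(\lambda,1)$ on $\tW$.
\end{cor}

We first show that the cohomology has the properties we have proved for $\mathcal C$, and then that these properties determine the algebra. Call a graded $P[\hbar]$-subalgebra $\mathcal H\subset\Fun(\Sigma,P[\hbar])$ \emph{admissible} if it is a free $P[\hbar]$-module, it contains all the $z_k$, and reduction modulo $\hbar$ induces an isomorphism $\mathcal H/\hbar\mathcal H\to E$.

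\begin{lemma}\label{geom}
Restriction to the fixed points identifies $H^*_{T\times\C^\times}(\tW)$ with an admissible subalgebra.
\end{lemma}
\begin{proof}
Let $\Phi=\pi^{-1}(t^\mu)$. Loop rotation contracts the slice to $t^\mu$, and $\pi$ is proper. So $\tW$ and $\Phi$ have the same equivariant cohomology.

The open set $t^\mu G_1L_0\subset\Gr$ is contracted to $t^\mu$ by the conjugate of loop rotation by $t^\mu$, which is a cocharacter of $T\times\C^\times$. Its preimage $U\subset Y$ therefore satisfies $H^*(U)=H^*(\Phi)$. Since $U$ is smooth and $\Phi$ is projective, $H^j(U)$ is pure of weight $j$. The part of weight $j$ is the image of $H^j(Y)$ \cite[3.2.17]{De}. Hence $H^*(Y)\to H^*(\Phi)$ is surjective.

It follows that $\Phi$ has no odd cohomology. Its equivariant cohomology, for $T\times\C^\times$ or for $T$, is thus free, compatible with specialization, a quotient of that of $Y$, and embedded in that of the fixed points. The fixed points are the sequences $L_k=t^{\mu_k}$ indexed by $\Sigma$.

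By the Leray--Hirsch theorem, $H_T^*(Y)$ is generated over $P$ by the classes pulled back from the $G$-equivariant cohomology of the $n$ flag varieties. The classes from the $k$-th step restrict to functions $f(\nu_k)$, and these $f$ generate $H_{\omega_k}$ over $P$. So $H_T^*(\Phi)=E$.

Finally, the determinant line bundle of the adjoint representation has, up to sign, the weight $2h\bigl((\lambda,\eta)+\frac\hbar2(\eta,\eta)\bigr)$ at $t^\eta$. Pull its Chern class back along $L_k$ and along $L_{k-1}$, and subtract. The result is a nonzero multiple of $z_k+\frac\hbar2(\omega_k,\omega_k)$.
\end{proof}

\begin{lemma}\label{rigid}
There is at most one admissible subalgebra.
\end{lemma}
\begin{proof}
Let $\mathcal H$ be admissible. Let $\mathfrak p$ be a prime of $P$ of height at most one, and put $\mathfrak q=(\mathfrak p,\hbar)$. We show that $\mathcal H_{\mathfrak q}$ does not depend on $\mathcal H$.

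If $\mathfrak p$ contains no root, then $(H_{\omega_k})_{\mathfrak p}$ consists of all functions, and so does $E_{\mathfrak p}$. By Nakayama's lemma, $\mathcal H_{\mathfrak q}=\Fun(\Sigma,P[\hbar]_{\mathfrak q})$.

Suppose that $\mathfrak p$ is generated by a root $\alpha$. Two distinct weights $\nu,\nu'\in W\omega_k$ have the same norm, so $\nu-\nu'$ is proportional to $\alpha$ only if $\nu'=s_\alpha\nu$. By the Vandermonde formula, the $P_{\mathfrak p}$-algebra generated by the function $(\lambda,\nu)$ has colength in $\Fun(W\omega_k,P_{\mathfrak p})$ equal to the number of such pairs. The algebra $(H_{\omega_k})_{\mathfrak p}$ contains it and has the same colength, so the two are equal. Thus the reductions of the $z_k$ generate $E_{\mathfrak p}$. By Nakayama's lemma, $\mathcal H_{\mathfrak q}$ is the algebra generated by the $z_k$.

Now take homogeneous bases of two admissible subalgebras. The entries of the transition matrix and of its inverse are homogeneous rational functions, and they are regular at every $\mathfrak q$ as above. Every homogeneous irreducible polynomial in $P[\hbar]$ lies in some such $\mathfrak q$. So the entries are polynomials, and the two subalgebras coincide.
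\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{simples}]
By Theorem \ref{pbw} and \eqref{zk}, $\Psi$ identifies $\mathcal C$ with an admissible subalgebra. Lemmas \ref{geom} and \ref{rigid} now give the theorem.

The weight grading of $A_\lambda$ is inner, being given up to sign by $\sum\gamma_kq_kp_k$. So, by the usual construction with Verma modules, the simple modules in the corollary correspond to the simple modules of the specialization of $\mathcal C$ at $(\lambda,1)$. By the localization theorem, this specialization is the cohomology ring of the zero locus of $(\lambda,1)$. That ring has one simple module for each connected component.
\end{proof}

\begin{rem}
The weights $\omega_k$ are minuscule exactly when $Y$ is smooth, so that all the slices in $\pi(Y)$ are resolved at once. For other fundamental weights, an individual slice can still have a symplectic resolution, if $\mu$ is close enough to $\sum\omega_k$ \cite{KWWY}. We do not treat those cases, since Section \ref{nb} uses the minuscule hypothesis throughout.
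\end{rem}

\end{document}
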